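\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\Ex}{\operatorname{Ex}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}

\title{Cubulation and Haagerup Criteria for Relatively Geometric Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A relatively geometric action on a CAT(0) cube complex records the geometry of a relatively hyperbolic group outside its peripheral subgroups and forgets the geometry inside them. We show that the forgotten part can be restored. Suppose that $G$ acts relatively geometrically, and that either the edge stabilizers are finite or the peripheral subgroups are residually finite. We prove that $G$ acts properly and cocompactly on a CAT(0) cube complex if and only if each peripheral subgroup does, and that $G$ has the Haagerup property if and only if each peripheral subgroup does. No specialness is assumed, and in the first case the peripheral subgroups may be infinite simple groups. Both results come from an extension theorem for measured walls. As applications, we obtain a boundary criterion for cocompact cubulation that needs no walls cutting the peripheral subgroups, and permanence results for small cancellation free products and Dehn fillings.
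\end{abstract}

\maketitle

\section{Introduction}

Many properties pass to a relatively hyperbolic group from its peripheral subgroups. Acting properly on a CAT(0) cube complex and the Haagerup property do not, since there are infinite hyperbolic groups with property (T). A theorem that transfers these properties must also assume something about the group away from its peripheral subgroups.

Einstein and Groves \cite{EG20} introduced a natural candidate for this assumption. Let $(G,\mc P)$ be a relatively hyperbolic pair. An action of $G$ on a CAT(0) cube complex $X$ is \textbf{relatively geometric} if:
\begin{enumerate}
\item it is cocompact,
\item each member of $\mc P$ fixes a point, and
\item each cell stabilizer is finite or has finite index in a maximal parabolic subgroup.
\end{enumerate}
Such actions can be built from subgroups whose limit sets separate the Bowditch boundary \cite{EG20,EKN}. Conversely, Einstein, Groves and Ng \cite{EGN} showed that their hyperplane stabilizers are relatively quasi-convex and separate the boundary. Examples include small cancellation free products \cite{EN}, random quotients of free products \cite{EKMNS} and certain mapping tori of automorphisms of free products \cite{DK}.

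In this paper, we show that a relatively geometric action can be combined with arbitrary wall structures on the peripheral subgroups. Throughout, $G$ is finitely generated and the members of $\mc P$ are infinite. Proper means metrically proper, and a group is \textbf{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex.

\begin{hypotheses}\label{H:main}
The pair $(G,\mc P)$ acts relatively geometrically on a CAT(0) cube complex $X$, and at least one of the following holds:
\begin{enumerate}
\item[(a)] every edge of $X$ has finite stabilizer, or
\item[(b)] every $P\in\mc P$ is residually finite.
\end{enumerate}
\end{hypotheses}

Our first main result is a combination theorem:

\begin{theorem}\label{T:main}
Assume Hypotheses~\ref{H:main}. Then:
\begin{enumerate}
\item $G$ is cubulated if and only if every $P\in\mc P$ is cubulated,
\item $G$ acts properly on a CAT(0) cube complex if and only if every $P\in\mc P$ does, and
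\item $G$ has the Haagerup property if and only if every $P\in \mc P$ does.
\end{enumerate}
\end{theorem}

When $G$ is hyperbolic, (1) follows from Agol's theorem \cite{Agol} and work of Groves and Manning \cite[Theorem D]{GM23}. Martin and Steenbock \cite{MS} proved (1) for $C'(\frac16)$ quotients of free products, and Einstein, Krishna, Montee, Ng and Steenbock \cite{EKMNS} proved it for random quotients of free products at density below $\frac16$. Those two proofs build walls by hand in a polygonal complex. Hsu and Wise \cite{HsuWise} extend walls across malnormal amalgams under separability hypotheses. The relative versions of Agol's theorem \cite{GM22,OR} take a proper cocompact cubulation as their input. Theorem~\ref{T:main} needs no particular presentation and no specialness. In case (a) it puts no condition at all on the finite quotients of the peripheral subgroups, which may for example be the simple groups of Burger and Mozes \cite{BM}.

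Our other main result is the extension statement behind Theorem~\ref{T:main}. Let a group act on a countable set $S$. A \textbf{wall metric} on $S$ is a finite-valued pseudo-metric of the form
\[
d_\mu(x,y)=\mu\{A\subseteq S:\ A\text{ contains exactly one of }x,y\},
\]
where $\mu$ is an invariant Borel measure on $2^S$. It is \textbf{discrete} if $\mu$ is a sum of unit point masses. A group is always taken to act on itself by left multiplication.

\begin{theorem}\label{T:extension}
Assume Hypotheses~\ref{H:main}. Let $P\in\mc P$ and let $d$ be a wall metric on $P$. There exist a wall metric $\hat d$ on $G$ and constants $\lambda,C>0$ so that
\[
|\hat d(1,p)-\lambda\, d(1,p)|\le C\qquad\text{for all }p\in P,
\]
and so that $\hat d$ is bounded on every other member of $\mc P$. If $d$ is discrete, then so is $\hat d$.
\end{theorem}

The boundary criterion of Bergeron and Wise \cite{BW} yields a cocompact cubulation only when the walls cut each peripheral subgroup in a controlled way. Theorem~\ref{T:main} lets us dispense with such walls:

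\begin{cor}\label{C:boundary}
Let $(G,\mc P)$ be relatively hyperbolic with one-ended peripheral subgroups. Suppose that any two distinct points of $\partial_{\mc P}G$ lie in $H$--distinct components of $\partial_{\mc P}G\setminus\Lambda H$ for some full relatively quasi-convex codimension--$1$ subgroup $H$. Suppose also that the members of $\mc P$ are residually finite, or that each $H$ can be chosen without infinite parabolic subgroups. Then the conclusions of Theorem~\ref{T:main} hold.
\end{cor}

The next two applications allow arbitrary finitely generated peripheral subgroups.

\begin{cor}\label{C:free}
Let $G$ be the quotient of a free product $G_1*\cdots*G_n$ of finitely generated groups by finitely many relators satisfying $C'(\frac16)$ over the free product. Then $G$ has the Haagerup property if and only if every $G_i$ does. With overwhelming probability, the same holds for a random quotient at density below $\frac16$ in the model of \cite{EKMNS}.
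\end{cor}

\begin{cor}\label{C:filling}
Let $(G,\mc P)$ act relatively geometrically on a CAT(0) cube complex with finite edge stabilizers. A sufficiently long Dehn filling of $G$ with kernels $N_P\lhd P$ is cubulated, or has the Haagerup property, exactly when the same is true of every $P/N_P$.
\end{cor}

We do not know whether the alternative (a)/(b) can be removed from Hypotheses~\ref{H:main}. It is used only in Proposition~\ref{P:cover}. Case (b) does not reduce to case (a): Manning and Ruffoni \cite{MR} give pairs that have no relatively geometric action with finite edge stabilizers.

Here is the idea of the proof. Suppose $P$ fixes a vertex $v$. A wall of $P$ divides the link of $v$ in two, and the hyperplanes along the dividing line extend it to a cone that separates $X$. These cones are not themselves usable as walls, because a hyperplane may be adjacent to infinitely many translates of $v$ and so lie in infinitely many cones. We therefore gather infinitely many cones into one wall. To decide which cones belong together, we find a normal subgroup $N$ that meets $P$ trivially and acts cocompactly on hyperplanes. The use of an infinite cover with compact hyperplanes comes from Agol \cite{Agol}. The $N$--translates of a cone then determine a convex sub-complex whose complement has a canonical $3$--coloring, and the color classes are our walls.

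\subsection{Outline}
Section~\ref{S:background} collects background on convex sub-complexes, wall metrics and Dehn filling. In Section~\ref{S:cover}, we construct the subgroup $N$. We build the walls in Section~\ref{S:walls}. In Section~\ref{S:proper}, we prove Theorem~\ref{T:extension} and parts (2) and (3) of Theorem~\ref{T:main}. Finally, in Section~\ref{S:cocompact}, we prove cocompactness and deduce the corollaries.

\section{Links, Walls and Fillings for Relatively Geometric Actions}\label{S:background}

\subsection{Convex sub-complexes}
Distances in a CAT(0) cube complex are measured in the $1$--skeleton, and half-spaces are regarded as sub-complexes. We use three standard facts freely. Finitely many pairwise intersecting convex sub-complexes share a vertex (the Helly property). Disjoint convex sub-complexes are separated by a hyperplane. In finite dimension, a bounded neighborhood of a convex sub-complex lies in a convex bounded neighborhood.

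Let $\mc S$ be a set of hyperplanes. An \textbf{$\mc S$--component} is a maximal connected sub-complex all of whose edges are dual to members of $\mc S$. The $\mc S$--components are convex and partition the vertex set. Collapsing the hyperplanes in $\mc S$ gives the \textbf{restriction quotient} \cite[Section 2.3]{CS}. This is a CAT(0) cube complex whose vertices are the $\mc S$--components and whose hyperplanes are those not in $\mc S$, with the same crossing relation. Convex sub-complexes of the restriction quotient have convex preimages.

\begin{definition}
The \textbf{link} $L(F)$ of a convex sub-complex $F$ is the graph whose vertices are the hyperplanes dual to an edge with exactly one endpoint in $F$. Two vertices are joined when the hyperplanes cross. For $a\in L(F)$, we write $a^+$ for the half-space of $a$ that is disjoint from $F$.
\end{definition}

\begin{lemma}\label{L:link}
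Every vertex outside $F$ lies in $a^+$ for some $a\in L(F)$. If $a\neq b$ in $L(F)$ and $a^+\cap b^+\ne\emptyset$, then $a$ and $b$ cross. If $a,b\in L(F)$ cross, then they are dual to two sides of a square at a vertex of $F$.
\end{lemma}

\begin{proof}
For the first claim, take the first edge of a shortest path from $F$ to the vertex. For the second, $a^+$ and $b^+$ are not nested, since each is joined to $F$ by a single edge, and both miss $F$. The third is the Helly property for $F$ and the two carriers.
\end{proof}

\subsection{Parabolic sub-complexes}
Let $(G,\mc P)$ act relatively geometrically on $X$. For a maximal parabolic subgroup $Q$, the \textbf{parabolic sub-complex} $X_Q$ is the union of the cells whose stabilizers are commensurable with $Q$. It is non-empty, compact and convex \cite[Proposition 3.5]{EG22}, and its stabilizer is $Q$. Distinct parabolic sub-complexes are disjoint. We write $L_Q=L(X_Q)$.

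Let $V$ be the set of vertices that lie in no parabolic sub-complex. These have finite stabilizers, and therefore finite valence. Our theorems are trivial if $G\in\mc P$. Otherwise, after one cubical subdivision, we may fix a base point $o\in V$.

A subgroup is \textbf{strongly quasi-convex} if it is relatively quasi-convex and meets every maximal parabolic subgroup in a finite group. Such subgroups are hyperbolic and undistorted \cite{Osin06,Hruska}. ``Virtually special'' always means virtually compact special.

\begin{lemma}\label{L:parabolic}
\begin{enumerate}
\item The stabilizer of a hyperplane $b$ is relatively quasi-convex. It meets $Q$ in a finite index subgroup of $Q$ if $b$ crosses $X_Q$, and in a finite group otherwise.
\item $L_Q$ is locally finite, and $Q$ acts on it with finite stabilizers and finite quotient.
\item Suppose $H\le G$ acts cocompactly on a hyperplane or convex sub-complex that misses every parabolic sub-complex. Then $H$ is strongly quasi-convex and virtually special.
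\end{enumerate}
\end{lemma}

\begin{proof}
Relative quasi-convexity in (1) is proved in \cite[Section 4]{EGN}. Only finitely many hyperplanes cross $X_Q$, and $Q$ permutes them. Suppose $b$ does not cross $X_Q$. Each vertex of $X_Q$ has a nearest edge dual to $b$, and the stabilizer of $b$ in $Q$ permutes these finitely many edges. None of them lies in $X_Q$, so each has finite stabilizer in $Q$. This proves (1).

There are finitely many $Q$--orbits of edges and squares that meet $X_Q$, so (2) follows from (1) and Lemma~\ref{L:link}.

In (3), we may subdivide so that $H$ acts on a convex sub-complex. It is relatively quasi-convex by \cite[Theorem 1.2]{EGN}, and the argument for (1) shows that each $H\cap Q$ is finite. Thus $H$ is hyperbolic. Its action on the sub-complex is proper and cocompact, so it is virtually special by \cite[Theorem 1.1]{Agol}.
\end{proof}

\subsection{Wall metrics}\label{SS:wallmetrics}
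A countable group has the Haagerup property if and only if it has a proper wall metric \cite{RS,CMV,CSV}. A finitely generated group acts properly on a CAT(0) cube complex if and only if it has a proper discrete wall metric. In one direction, count half-spaces. In the other, use Sageev's dual cube complex \cite{Sageev,HW}. Repeated walls do no harm here. Only finitely many walls separate the identity from a generator, so multiplicities are bounded and may be ignored.

\subsection{Dehn filling}
Given subgroups $N_P\lhd P$ for $P\in\mc P$, the \textbf{filling} $\bar G$ is the quotient of $G$ by their normal closure $K$. A statement holds for \textbf{sufficiently long} fillings if it holds whenever the $N_P$ avoid some fixed finite subset of $G\setminus\{1\}$. In particular, trivial kernels are allowed. The \textbf{height} of $H\le G$ is the largest number of distinct cosets in $G/H$ whose common stabilizer is infinite. The \textbf{relative height} is defined in the same way, with the common stabilizer required to be infinite and not parabolic.

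\begin{theorem}\label{T:filling}
Let $(G,\mc P)$ be relatively hyperbolic. The following hold for sufficiently long fillings.
\begin{enumerate}
\item \textup{(\cite{Osin07,GM08})} Each $P/N_P$ embeds in $\bar G$, and $\bar G$ is hyperbolic relative to these subgroups.
\item \textup{(\cite{AGM09}, \cite[Sections 3, 4 and 7]{GM21})} Fix a full relatively quasi-convex subgroup $H$, with induced peripheral structure $\mc D$. Suppose $gN_Pg^{-1}\le H$ whenever $H\cap gPg^{-1}$ is infinite. Then the image $\bar H$ is the induced filling of $(H,\mc D)$. It is relatively quasi-convex in $\bar G$, with peripheral structure the image of $\mc D$. Its relative height is at most that of $H$.
\item \textup{(\cite[Corollary 6.6]{GM23}, \cite[Proposition 2.3]{EG20})} Fix a relatively geometric action on $X$, and suppose each $N_P$ fixes $X_P$ pointwise. Then $K\backslash X$ is a CAT(0) cube complex.
\end{enumerate}
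\end{theorem}

We discard finite groups from the peripheral structure of $\bar G$. In (3), cell stabilizers in $\bar G$ are the images of cell stabilizers in $G$, so the action of $\bar G$ on $K\backslash X$ is again relatively geometric. We also need Wise's Malnormal Special Quotient Theorem:

\begin{theorem}[{\cite[Theorem 12.2]{Wise}, \cite{AGM16}}]\label{T:MSQT}
Let $H$ be hyperbolic and virtually special, and let $\mc D$ be a finite almost malnormal family of quasi-convex subgroups. There are finite index subgroups $\dot D\le D$, for $D\in\mc D$, so that every filling of $H$ with finite index kernels $N_D\le\dot D$ is hyperbolic and virtually special.
\end{theorem}

\section{Obtaining Compact Hyperplanes from Dehn Filling}\label{S:cover}

The next result is a relative form of the weak separation theorem of Agol, Groves and Manning \cite[Theorem A.1]{Agol}, and we follow their induction on height. Other relative versions appear in \cite{GM21,OR}. What matters for us is that the original peripheral subgroups are never filled.

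\begin{theorem}\label{T:weak}
Let $(G,\mc P)$ be relatively hyperbolic, and let $H_1,\dots,H_r$ be strongly quasi-convex and virtually special. There exists $N\lhd G$ so that:
\begin{enumerate}
\item $N\cap H_i$ has finite index in $H_i$ for each $i$,
\item $N\cap P=1$ for each $P\in\mc P$, and
\item if $P,Q\in\mc P$ and $NP\cap gQg^{-1}$ is infinite, then $P=Q$ and $g\in NP$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first reduce to one subgroup. The group $G*\langle t_1\rangle*\cdots*\langle t_r\rangle$, with each $t_i$ of infinite order, is hyperbolic relative to $\mc P$. The subgroups $t_iH_it_i^{-1}$ generate their free product $H$, which is virtually special. By normal forms, $H$ is undistorted and has no infinite parabolic subgroup. Undistorted subgroups are relatively quasi-convex for every peripheral structure \cite[Theorem 1.5]{Hruska}, so $H$ is strongly quasi-convex. A normal subgroup that works for $H$ in the larger group meets $G$ in one that works for the $H_i$.

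It therefore suffices to treat a single subgroup $H\le G$. We will find a quotient in which $H$ has finite image, the members of $\mc P$ embed, and their images form a relatively hyperbolic structure. Then (3) follows from almost malnormality in the quotient.

Call a finite set $S\subseteq G/H$ \emph{large} if its pointwise stabilizer is infinite. That stabilizer lies in a conjugate of $H$, so it contains a loxodromic element. The cosets in $S$ are uniformly quasi-convex in the cusped space, so they all stay uniformly close to a geodesic joining the fixed points of this element. Hence they all meet a ball of uniform radius about some element of $G$. It follows that there are finitely many $G$--orbits of large sets, and that the height $k$ of $H$ is finite. We induct on $k$. If $k=0$, then $H$ is finite and we are done.

Suppose $k\geq1$. For a large set $S$ with $k$ elements, let $E_S$ be its setwise stabilizer. It contains a finite intersection of conjugates of $H$ with finite index, so it is strongly quasi-convex and residually finite. Maximality of $k$ has two consequences. If $E_S\cap E_{S'}$ is infinite, then $S=S'$. If $E_S\cap gHg^{-1}$ is infinite, then $gH\in S$, so this intersection has finite index in $E_S$.

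Let $\mc E$ consist of one $E_S$ for each orbit of large sets with $k$ elements. The first consequence says that $\mc E$ is almost malnormal, so $(G,\mc P\cup\mc E)$ is relatively hyperbolic \cite[Theorem 1.5]{OsinElem}. The subgroup $H$ is relatively quasi-convex for this structure because it is undistorted, and it is full by the second consequence. Its relative height is at most $k-1$, since the pointwise stabilizer of any large set with $k$ elements is now parabolic.

Each member of the induced peripheral structure $\mc D$ of $H$ has the form $D=H\cap gEg^{-1}$ with $E\in\mc E$, and has finite index in $gEg^{-1}$. Let $\dot D$ be given by Theorem~\ref{T:MSQT}. Choose finite index subgroups $N_E\lhd E$ so that $gN_Eg^{-1}\le\dot D$ for each of these finitely many $D$. By residual finiteness, we may also make them long enough for Theorem~\ref{T:filling}(1) and (2). Take $N_P=1$ for $P\in\mc P$.

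The resulting filling $\bar G$ is hyperbolic relative to isomorphic images of the members of $\mc P$. The image $\bar H$ is virtually special and relatively quasi-convex. It is strongly quasi-convex because the members of $\mc D$ have finite image. Its height thus equals its relative height, which is at most $k-1$. Now apply the inductive hypothesis to $\bar H\le\bar G$.
\end{proof}

\begin{proposition}\label{P:cover}
Assume Hypotheses~\ref{H:main} and let $P\in\mc P$. There exist a finite index subgroup $\Gamma\lhd G$, a subgroup $N\lhd\Gamma$, a $\Gamma$--equivariant restriction quotient $c\colon X\to Y$, and a $\Gamma$--invariant set of vertices of $Y$, called \textbf{cusps}, so that:
\begin{enumerate}
\item the preimage of each cusp is a parabolic sub-complex, and $X_P=c^{-1}(v)$ for a cusp $v$,
\item $N$ contains a finite index subgroup of the $\Gamma$--stabilizer of each hyperplane of $Y$, and of each vertex of $Y$ that is not a cusp, and
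\item $N\cap\Gamma_v=1$, and $N\Gamma_v\cap\Gamma_w$ is finite for every cusp $w\notin Nv$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first choose $\Gamma$ and a $\Gamma$--invariant family $\mc U$ of parabolic sub-complexes. In case (a), each parabolic sub-complex is a vertex. Let $\Gamma=G$ and let $\mc U$ consist of all of them.

In case (b), full relatively quasi-convex subgroups of $G$ are separable \cite[Corollary 1.7]{EG22}. By Lemma~\ref{L:parabolic}, this applies to hyperplane stabilizers. The hyperplanes that cross $X_P$ form a finite $P$--invariant set, and $L_P$ is a disjoint set with finitely many $P$--orbits. Hence there is a finite index $\Gamma\lhd G$ so that no member of $L_P$ is a $\Gamma$--translate of a hyperplane that crosses $X_P$. Let $\mc U$ be the $\Gamma$--orbit of $X_P$.

In both cases, let $\mc C$ be the set of hyperplanes that cross a member of $\mc U$. No hyperplane in the link of a member of $\mc U$ belongs to $\mc C$, so each member of $\mc U$ is a $\mc C$--component. Let $c$ collapse $\mc C$, and let the cusps be the images of the members of $\mc U$. This gives (1).

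With its induced peripheral structure, $\Gamma$ acts relatively geometrically on $X$. We fill $\Gamma$ as follows. Use the trivial kernel for each peripheral subgroup that stabilizes a member of $\mc U$. Other peripheral subgroups occur only in case (b). For each of these, use a sufficiently long finite index kernel that fixes the parabolic sub-complex pointwise. By Theorem~\ref{T:filling}, the filling $\Gamma'$ acts relatively geometrically on a CAT(0) quotient $X'$ of $X$. The parabolic sub-complexes of $X'$ are the images of the members of $\mc U$.

Every square of $X'$ lifts to $X$, so $\mc C$ is the preimage of the set $\mc C'$ of hyperplanes that cross parabolic sub-complexes of $X'$. Moreover, these sub-complexes are $\mc C'$--components. The remaining $\mc C'$--components, and the hyperplanes not in $\mc C'$, therefore miss every parabolic sub-complex. They form finitely many $\Gamma'$--orbits and have cocompact stabilizers. By Lemma~\ref{L:parabolic}(3), we can apply Theorem~\ref{T:weak} to these stabilizers. Let $N$ be the preimage in $\Gamma$ of the resulting normal subgroup of $\Gamma'$.

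Each stabilizer in (2) maps into one of the stabilizers just considered, so it has finite image in $\Gamma/N$. Stabilizers of cusps embed in $\Gamma'$, so (3) follows from Theorem~\ref{T:weak}(2) and (3).
\end{proof}

Since $\Gamma$ acts cocompactly on $Y$, part (2) has the following consequence.

\begin{lemma}\label{L:finite}
The edges dual to a given hyperplane of $Y$ meet only finitely many $N$--orbits. The same is true of the hyperplanes that cross a given hyperplane of $Y$, and of the edges at a given vertex that is not a cusp. \qed
\end{lemma}

\section{Extending Walls from a Peripheral Subgroup}\label{S:walls}

We set the following assumptions for this section:

\begin{hypotheses}\label{H:walls}
Assume Hypotheses~\ref{H:main}. Fix $P\in\mc P$ and let $\Gamma$, $N$, $c\colon X\to Y$ and $v$ be as in Proposition~\ref{P:cover}. Write $L=L_P=L(v)$. Let $\mu$ be a $P$--invariant measure on the subsets of the vertex set of $L$ that defines a wall metric $d_\mu$.
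\end{hypotheses}

\subsection{Cores and their colorings}
Fix a set $A$ of vertices of $L$. Let $\partial A$ be the set of endpoints of the edges of $L$ that have exactly one endpoint in $A$. Define two $N$--invariant sets of hyperplanes of $Y$:
\[
\mc H_A=N\cdot\partial A,\qquad
\mc B_A=\{b:\ b\text{ equals or crosses a member of }\mc H_A\}.
\]
The vertices in $Nv$ are \textbf{marked}. A \textbf{core} for $A$ is a $(\mc B_A\setminus\mc H_A)$--component of $Y$ that contains a marked vertex. Cores are convex and pairwise disjoint.

For a vertex $u$ of $Y$ and $a\in L(u)$, define $\sigma(u,a)\in\Z/2$ by
\[
\sigma(u,a)=\begin{cases}1&\text{if $u=nv$ and $a\in nA$ for some $n\in N$,}\\ 0&\text{otherwise.}\end{cases}
\]
The element $n$ is determined by $u$ because $N\cap\Gamma_v=1$. Since $n\,\partial A\subseteq\mc H_A$, we have:
\begin{equation}\label{E:corner}
\text{if $a,b\in L(u)$ cross and $a\notin\mc H_A$, then $\sigma(u,a)=\sigma(u,b)$.}\tag{$\dagger$}
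\end{equation}

\begin{proposition}\label{P:color}
Each core $F$ determines a function $\phi_F\colon Y^{(0)}\to\Z/2\cup\{\infty\}$, canonical up to exchanging $0$ and $1$, with the following properties.
\begin{enumerate}
\item $\phi_F$ is constant on each connected sub-complex that misses $F$.
\item Let $u\in F$ and $a\in L(u)\setminus\mc B_A$. Then $\phi_F(u)\neq\infty$, and $\phi_F$ takes the value $\phi_F(u)+\sigma(u,a)$ on $a^+$.
\item Let $\gamma$ be an edge path between unmarked vertices $x$ and $y$ with $\phi_F(x)\ne\phi_F(y)$. Then either some edge of $\gamma$ is dual to a member of $\mc H_A$ and has an endpoint in $F$, or $\gamma$ passes through a vertex $u\in F$ along edges dual to hyperplanes $a,a'$ with $\sigma(u,a)\ne\sigma(u,a')$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: the vertices of $F$.}
Label an edge $[u,u']$ of $F$ dual to $b$ by $\sigma(u,b)+\sigma(u',b)$. No edge of $F$ is dual to a member of $\mc H_A$. By \eqref{E:corner}, the labels around any square of $F$ sum to zero. Since $F$ is simply connected, there is a function $\psi\colon F^{(0)}\to\Z/2$, unique up to a constant, so that
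\begin{equation}\label{E:psi}
\psi(u)+\sigma(u,b)=\psi(u')+\sigma(u',b)\tag{$\dagger\dagger$}
\end{equation}
for every such edge. Set $\phi_F=\psi$ on $F$.

\textbf{Step 2: the link of $F$.}
We give each $a\in L(F)$ a color. If $a\in\mc H_A$, its color is $\infty$. Otherwise its color is $\psi(u)+\sigma(u,a)$, where $u$ is any vertex of $F$ in the carrier of $a$. To see that $u$ does not matter, note that $F$ meets the carrier in a connected sub-complex whose edges are dual to hyperplanes $b$ that cross $a$. Along such an edge, \eqref{E:corner} and \eqref{E:psi} show that the value does not change.

We claim that crossing hyperplanes $a,a'\in L(F)$ have the same color. Since $F$ is a $(\mc B_A\setminus\mc H_A)$--component, no member of $L(F)$ lies in $\mc B_A\setminus\mc H_A$. If $a\in\mc H_A$, then $a'\in\mc B_A$, so $a'\in\mc H_A$ and both colors are $\infty$. If neither lies in $\mc H_A$, then by Lemma~\ref{L:link} both colors can be computed at the same vertex $u$, and \eqref{E:corner} shows that they agree.

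\textbf{Step 3: the remaining vertices.}
For $x\notin F$, let $\pi(x)=\{a\in L(F):x\in a^+\}$. By Lemma~\ref{L:link}, this set is non-empty and its members pairwise cross. Let $\phi_F(x)$ be their common color.

If $x,y\notin F$ are adjacent, then $\pi(x)$ and $\pi(y)$ differ in at most one element. One of them therefore contains the other, and $\phi_F(x)=\phi_F(y)$. This proves (1). In (2), we have $a\in L(F)\setminus\mc H_A$, so the claim follows from the definition.

For (3), suppose that neither alternative holds. We give each edge of $\gamma$ a value. If it is dual to $b$ and has an endpoint $u\in F$, its value is $\psi(u)+\sigma(u,b)$. This is unambiguous by \eqref{E:psi}. If it misses $F$, its value is $\phi_F$ of either endpoint. In all cases the value agrees with $\phi_F$ at any endpoint that is outside $F$ or unmarked. By our supposition, consecutive edges that meet in $F$ also have the same value. So all edges of $\gamma$ have the same value, and $\phi_F(x)=\phi_F(y)$, a contradiction.
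\end{proof}

Each core $F$ gives three subsets of $V$, namely the level sets of $\phi_F\circ c$ on $V$. We call these the \textbf{$A$--walls}. If $x,y\in V$ have different colors for $F$, then exactly two of the three separate $x$ from $y$. Note that $c(V)$ contains no cusp, and so no marked vertex.

\subsection{The induced wall metric}
The group $N$ permutes the $A$--walls, and $p\in\Gamma_v$ takes $A$--walls to $pA$--walls. Let $T$ be a set of representatives for $G/N\Gamma_v$, and define a measure on $2^V$ by
\[
\hat\mu=\sum_{t\in T}\ \int\Big(\sum_{A\text{--walls }\Omega}\delta_{t\Omega}\Big)\,d\mu(A).
\]
The construction of the $A$--walls from $A$ involves only countably many conditions, so the integrand is Borel. The measure $\hat\mu$ does not depend on $T$ and is $G$--invariant. If $\mu$ is a sum of unit point masses, then so is $\hat\mu$.

We regard the hyperplanes of $Y$ as hyperplanes of $X$.

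\begin{lemma}\label{L:M}
There exists $M<\infty$ so that for every hyperplane $b$ of $X$,
\[
\sum_{t\in T}\mu\{A:\ t^{-1}b\in\mc B_A\}\le M.
\]
\end{lemma}

\begin{proof}
The sum depends only on the $G$--orbit of $b$, and there are finitely many orbits. Since $\Gamma$ has finite index in $G$, it suffices to show that the sum over $t\in T\cap\Gamma$ is finite for each hyperplane $b$ of $Y$.

Let $E$ be the set of pairs $(t,a)\in(T\cap\Gamma)\times L$ so that $t^{-1}b$ equals or crosses a member of $Na$. Let $e_a$ be the oriented edge from $v$ dual to $a$. If $(t,a)\in E$, then some $N$--translate of $te_a$ is dual to a hyperplane that equals or crosses $b$. By Lemma~\ref{L:finite}, this leaves finitely many possibilities for the orbit $Nte_a$. The initial vertex of $te_a$ shows that this orbit determines $t$. It then determines $a$, because $N\cap\Gamma_v=1$. Hence $E$ is finite.

The sum is at most $\sum_{(t,a)\in E}\mu\{A:a\in\partial A\}$. Each term is at most the sum of $d_\mu(a,a')$ over the finitely many neighbors $a'$ of $a$ in $L$.
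\end{proof}

Let $\gamma$ be an edge path in $X$ with endpoints in $V$. A \textbf{passage} of $\gamma$ is a maximal sub-path, possibly a single vertex, that lies in a translate $gX_P$. The edges just before and after it are dual to $ga$ and $ga'$ for some $a,a'\in L$. The \textbf{weight} of the passage is $d_\mu(a,a')$. It does not depend on the choice of $g$, since $\mu$ is $P$--invariant. Let $w(\gamma)$ be the total weight of the passages of $\gamma$, and let $m=[P:\Gamma_v]$.

\begin{proposition}\label{P:estimate}
Assume Hypotheses~\ref{H:walls} and let $x,y\in V$.
\begin{enumerate}
\item If $\gamma$ is an edge path from $x$ to $y$, then $d_{\hat\mu}(x,y)\le 4M|\gamma|+2m\,w(\gamma)$.
\item If $a,a'\in L$ with $x\in a^+$ and $y\in (a')^+$, then $d_{\hat\mu}(x,y)\ge 2m\,d_\mu(a,a')-4M$.
\end{enumerate}
In particular, $d_{\hat\mu}$ is a wall metric on $V$.
\end{proposition}

\begin{proof}
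Let $g\in G$. The sub-complex $t^{-1}gX_P$ is the preimage of a marked vertex exactly when $t\in gPN$. The set $gPN$ is a union of $m$ left cosets of $N\Gamma_v$, each of which has a representative in $gP$.

For (1), apply Proposition~\ref{P:color}(3) to $c(t^{-1}\gamma)$ for each $t$ and $A$. In the first alternative, an edge dual to a member of $\mc H_A$ meets at most two cores, and so accounts for at most four walls. By Lemma~\ref{L:M}, these walls have total measure at most $4M|\gamma|$. In the second alternative, $u$ is marked. It comes from a passage of $\gamma$ through some $gX_P$, and accounts for at most two walls. For each of the $m$ relevant values of $t$, the set of $A$ for which this happens has measure equal to the weight of the passage.

For (2), consider the $m$ cosets in $PN$, with representatives $t\in P$. Suppose that $A$ separates $t^{-1}a$ from $t^{-1}a'$ and that neither hyperplane lies in $\mc B_A$. Let $F$ be the core that contains $v$. By Proposition~\ref{P:color}(2), the vertices $c(t^{-1}x)$ and $c(t^{-1}y)$ have different colors for $F$. By Lemma~\ref{L:M}, such pairs $(t,A)$ have total measure at least $m\,d_\mu(a,a')-2M$. Each contributes two walls.
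\end{proof}

\section{A Properness Criterion}\label{S:proper}

We first move a wall metric $d$ on $P$ to the link $L_P$. Since stabilizers in $L_P$ are finite, we can equivariantly assign a non-empty finite set $\Phi(a)\subseteq P$ to each $a\in L_P$. Push the measure defining $d$ forward under $B\mapsto\{a:\Phi(a)\subseteq B\}$, and call the result $\mu$. The measure of the sets $B$ that split $\Phi(a)$ is bounded independently of $a$. Hence
\begin{equation}\label{E:transfer}
\sup\{\,|d_\mu(a,a')-d(p,p')|:\ a,a'\in L_P,\ p\in\Phi(a),\ p'\in\Phi(a')\,\}<\infty.\tag{$\ddagger$}
\end{equation}
If $d$ is discrete, then so is $d_\mu$. If $d$ is proper, then $d_\mu$ has finite balls.

\begin{proof}[Proof of Theorem~\ref{T:extension}]
Let $\mu$ be as above and set $\hat d(g,h)=d_{\hat\mu}(go,ho)$. Let $Q\in\mc P$. Fix a shortest path $\gamma$ from $o$ to $X_Q$. Its last edge is dual to some $a\in L_Q$, and $o\in a^+$.

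For $q\in Q$, join $o$ to $qo$ by following $\gamma$, then a geodesic in $X_Q$, then $q\gamma$ backwards. This path has bounded length. Its passages outside $X_Q$ are translates of passages of $\gamma$, so they have bounded total weight. If $Q\ne P$ there are no other passages, and Proposition~\ref{P:estimate}(1) shows that $\hat d$ is bounded on $Q$.

If $Q=P$, there is one more passage, of weight $d_\mu(a,qa)$. The two parts of Proposition~\ref{P:estimate} then show that $\hat d(1,q)-2m\,d_\mu(a,qa)$ is bounded. By \eqref{E:transfer}, we may take $\lambda=2m$.
\end{proof}

\begin{proposition}\label{P:proper}
Assume Hypotheses~\ref{H:main}. For each $P\in\mc P$, let $\mu_P$ define a wall metric on $L_P$ with finite balls. Then the wall metric
\[
\rho=d_X+\sum_{P\in\mc P}d_{\hat\mu_P}
\]
on $V$ satisfies $\rho(o,go)\to\infty$ as $g$ leaves the finite subsets of $G$.
\end{proposition}

\begin{proof}
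Suppose not. Since $o$ has finite stabilizer, there are distinct vertices $x_n\in Go$ with $\rho(o,x_n)$ bounded. Choose geodesics $\gamma_n$ in $X$ from $o$ to $x_n$. They have bounded length and distinct endpoints. After passing to a subsequence, they agree up to a vertex $u$ and then continue along pairwise distinct edges $e_n$.

The vertex $u$ has infinite valence, so it lies in $gX_P$ for some $g\in G$ and $P\in\mc P$. Since $gX_P$ is compact, we may assume that each $e_n$ leaves it. Thus $e_n$ is dual to $ga_n$ for distinct $a_n\in L_P$. A geodesic crosses each hyperplane at most once, so $g^{-1}x_n\in a_n^+$. By Lemma~\ref{L:link}, there is also $a\in L_P$ with $g^{-1}o\in a^+$. Proposition~\ref{P:estimate}(2) now gives
\[
\rho(o,x_n)=\rho(g^{-1}o,g^{-1}x_n)\ge 2m\,d_{\mu_P}(a,a_n)-4M\longrightarrow\infty,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(2) and (3)]
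Both properties pass to subgroups. Conversely, suppose that each $P$ has a proper wall metric, and move it to $L_P$ as above. Proposition~\ref{P:proper} gives a proper wall metric on $G$, which is discrete if the given ones are. Now apply Section~\ref{SS:wallmetrics}.
\end{proof}

\section{Cocompactness of the Dual Cube Complex}\label{S:cocompact}

For this section, assume Hypotheses~\ref{H:main}, and suppose that each $P\in\mc P$ acts properly and cocompactly on a CAT(0) cube complex $Z_P$. After subdividing $Z_P$, every finite subgroup of $P$ fixes a vertex. We can therefore choose an equivariant map $f_P$ from the vertices of $L_P$ to the vertices of $Z_P$. Let $\mu_P$ have one unit mass at $f_P^{-1}(\zz)$ for each half-space $\zz$ of $Z_P$. The wall metric $d_{\mu_P}$ is discrete and has finite balls.

Let $\mc W$ be the $G$--set of all the resulting walls in $V$. It consists of the hyperplanes of $X$ and, for each $P$, the \textbf{new walls} $t\Omega$, where $t\in T$ and $\Omega$ is an $A$--wall with $A=f_P^{-1}(\zz)$. We index a new wall by the data $P,t,\zz,F,\Omega$ used to build it. There are finitely many $G$--orbits in $\mc W$, because there are finitely many $\Gamma_v$--orbits of half-spaces $\zz$ and each core is an $N$--translate of the one that contains $v$.

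Each $\omega\in\mc W$ has a convex \textbf{support} $K_\omega\subseteq X$. For a hyperplane this is the carrier, and for a new wall it is $t\,c^{-1}(F)$. If a half-space of $X$ misses $K_\omega$, then its vertices in $V$ all lie on one side of $\omega$. For new walls, this follows from Proposition~\ref{P:color}(1).

For $Q\in\mc P$, let $\mc W_Q$ be the set of walls whose supports meet $X_Q$.

\begin{lemma}\label{L:local}
\begin{enumerate}
\item Each vertex in $V$ lies in $K_\omega$ for only finitely many $\omega\in\mc W$.
\item Let $Q\in\mc P$. Apart from a finite $Q$--invariant set of exceptions, we can $Q$--equivariantly assign to each $\omega\in\mc W_Q$ a non-empty convex sub-complex $\kappa_\omega\subseteq Z_Q$ so that:
\begin{enumerate}
\item[(i)] each vertex of $Z_Q$ lies in $\kappa_\omega$ for only finitely many $\omega$, and
\item[(ii)] if a half-space $\mathfrak h$ of $Z_Q$ misses $\kappa_\omega$, then the sets $a^+\cap V$, for $a\in L_Q$ with $f_Q(a)\in\mathfrak h$, all lie on the same side of $\omega$.
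\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with two observations about new walls. By Lemma~\ref{L:M}, for each hyperplane $b$ there are only finitely many pairs $(t,\zz)$ with $t^{-1}b\in\mc B_A$. Also, a vertex lies in at most one core for a given $A$.

\textbf{Claim 1.} \emph{For a vertex $x$ of $X$, there are only finitely many new walls for which $c(t^{-1}x)$ lies in $F$ and is not a cusp.}

Since $[G:\Gamma]$ is finite, it suffices to treat $t\in\Gamma$. Then $w=c(x)$ is not a cusp. The core $F$ contains both $t^{-1}w$ and a marked vertex, so it contains an edge at $t^{-1}w$. Thus $t^{-1}b\in\mc B_A$ for some $b\in L(w)$. This condition depends only on the orbit $Nb$, and $L(w)$ meets finitely many such orbits by Lemma~\ref{L:finite}. Claim 1 now follows from the two observations.

Vertices in $V$ have finite valence and never map to cusps, so Claim 1 proves (1).

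\textbf{Claim 2.} \emph{Let $A=f_P^{-1}(\zz)$, and let $P_\zz$ be the stabilizer of $\zz$ in $\Gamma_v$. Then $P_\zz$ has finitely many orbits in $\mc B_A\cap L(v)$, and $\mc B_A\cap L(w)$ is finite for every unmarked cusp $w$.}

There are finitely many $\Gamma_v$--orbits of edges in $L_P$, and the images of the endpoints of an edge are separated by finitely many half-spaces. Hence $P_\zz$ has finitely many orbits in $\partial A$. By Lemma~\ref{L:finite}, the group $NP_\zz$ has finitely many orbits of oriented edges dual to members of $\mc B_A$. Two such edges that start at $w$ and lie in the same orbit differ by an element of $NP_\zz\cap\Gamma_w$. By Proposition~\ref{P:cover}(3), this group is $P_\zz$ when $w=v$, and it is finite when $w$ is an unmarked cusp. This proves Claim 2.

We now prove (2). The exceptions are the hyperplanes that cross $X_Q$, and the new walls in $\mc W_Q$ for which $t^{-1}X_Q$ is not the preimage of a cusp. Since $X_Q$ is compact, Claim 1 shows that there are finitely many. To each remaining $\omega\in\mc W_Q$ we attach a set $\Ex(\omega)\subseteq L_Q$ and a sub-complex $\kappa_\omega$.

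\textbf{Case 1: $\omega$ is a hyperplane.} Then $\omega\in L_Q$. Let $\Ex(\omega)$ consist of $\omega$ and its neighbors in $L_Q$, and let $\kappa_\omega$ be the convex hull of $f_Q(\Ex(\omega))$. By Lemma~\ref{L:link}, if $a\notin\Ex(\omega)$, then $a^+$ lies on the same side of $\omega$ as $X_Q$.

\textbf{Case 2: $\omega$ is new and $t^{-1}X_Q=c^{-1}(w)$ for an unmarked cusp $w\in F$.} Let $\Ex(\omega)=t(\mc B_A\cap L(w))$. This set is finite by Claim 2, and it is non-empty because $F\ne\{w\}$. Let $\kappa_\omega$ be the convex hull of $f_Q(\Ex(\omega))$. Since $\sigma(w,\cdot)=0$, Proposition~\ref{P:color}(2) shows that the sets $a^+\cap V$ with $a\notin\Ex(\omega)$ all lie on one side of $\omega$.

\textbf{Case 3: $\omega$ is new and $t^{-1}X_Q$ is the preimage of a marked vertex of $F$.} After changing the coset representative $t$, we may assume that this vertex is $v$. Then $P=Q$ and $t\in Q$. Let $\Ex(\omega)=t(\mc B_A\cap L(v))$. Let $\kappa_\omega$ be the convex hull of $f_Q(\Ex(\omega))$ together with the carrier of the hyperplane that bounds $t\zz$. For $a\notin\Ex(\omega)$, Proposition~\ref{P:color}(2) shows that $a^+\cap V$ lies on one side of $\omega$, and that this side depends only on whether $f_Q(a)\in t\zz$.

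A half-space that misses $\kappa_\omega$ contains no point of $f_Q(\Ex(\omega))$. In Case 3, it also lies inside $t\zz$ or is disjoint from it. So (ii) holds in all cases.

For (i), we first check that these walls form finitely many $Q$--orbits. In Cases 1 and 2, the set $\Ex(\omega)$ is non-empty. By the two observations, each $a\in L_Q$ lies in $\Ex(\omega)$ for only finitely many such $\omega$, and $L_Q$ has finitely many orbits. In Case 3, there are finitely many walls for each half-space of $Z_Q$.

Next, the stabilizer of $\omega$ in $Q$ acts cocompactly on $\kappa_\omega$. In Cases 1 and 2, $\kappa_\omega$ is compact. In Case 3, this stabilizer contains $tP_\zz t^{-1}$, which acts cocompactly on the carrier. By Claim 2, $\kappa_\omega$ lies in a bounded neighborhood of that carrier.

Thus there are finitely many $Q$--orbits of pairs $(\omega,z)$ with $z$ a vertex of $\kappa_\omega$. Vertex stabilizers in $Z_Q$ are finite, so (i) follows.
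\end{proof}

Two walls \textbf{cross} if all four intersections of their sides are non-empty.

\begin{proposition}\label{P:crossing}
There are only finitely many $G$--orbits of finite sets of pairwise crossing walls in $\mc W$.
\end{proposition}

\begin{proof}
Suppose that $K_\omega$ and $K_{\omega'}$ are disjoint. Then some hyperplane separates them. The vertices of $V$ in one of its half-spaces lie on one side of $\omega$, and those in the other lie on one side of $\omega'$. Hence $\omega$ and $\omega'$ do not cross.

Let $\mc F$ be a finite set of pairwise crossing walls. By the Helly property, their supports share a vertex $x$. After translating, either $x$ lies in a fixed finite subset of $V$, or $x\in X_Q$ for some $Q\in\mc P$. In the first case, Lemma~\ref{L:local}(1) leaves finitely many possibilities for $\mc F$.

In the second case, $\mc F\subseteq\mc W_Q$. Let $\omega,\omega'\in\mc F$ be non-exceptional. If $\kappa_\omega$ and $\kappa_{\omega'}$ were disjoint, a hyperplane of $Z_Q$ would separate them. By Lemma~\ref{L:link}, the sets $a^+$ with $a\in L_Q$ cover $V$. Lemma~\ref{L:local}(2)(ii), applied to the two half-spaces, would then cover $V$ by one side of $\omega$ and one side of $\omega'$. This is impossible, since the walls cross.

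So by the Helly property in $Z_Q$, the sub-complexes $\kappa_\omega$ of the non-exceptional walls in $\mc F$ share a vertex. After translating by $Q$, this vertex lies in a fixed finite set. By Lemma~\ref{L:local}(2)(i), the set $\mc F$ then lies in a fixed finite subset of $\mc W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(1)]
If $G$ is cubulated, then so is each peripheral subgroup, by the theorem of Sageev and Wise on cocompact convex cores \cite[Theorem 1.1]{SW}.

Conversely, construct $\mc W$ as above, and discard the walls that have an empty side. By Proposition~\ref{P:estimate}, any two points of $V$ are separated by finitely many walls. Since $\mc W$ has finitely many orbits, each partition of $V$ occurs a bounded number of times. Let $\mc X$ be the CAT(0) cube complex dual to the distinct partitions \cite{Sageev,HW}.

The distance in $\mc X$ between the images of $o$ and $go$ is the number of partitions that separate them. By Proposition~\ref{P:proper}, the action of $G$ on $\mc X$ is proper. The hyperplanes through a cube of $\mc X$ correspond to pairwise crossing walls, and a maximal cube is determined by its hyperplanes. By Proposition~\ref{P:crossing}, $\mc X$ is finite dimensional and has finitely many orbits of maximal cubes. Hence the action is cocompact.
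\end{proof}

Finally, we deduce the corollaries from the introduction. In a relatively geometric action, an infinite edge stabilizer is a parabolic subgroup of a hyperplane stabilizer. So case (a) of Hypotheses~\ref{H:main} holds whenever the hyperplane stabilizers have no infinite parabolic subgroups.

\begin{proof}[Proof of Corollary~\ref{C:boundary}]
By \cite[Theorem 2.6]{EG20} (see also \cite{EKN}), the action of $G$ on the cube complex dual to finitely many of the subgroups $H$ is relatively geometric. Its hyperplane stabilizers are commensurable with conjugates of these subgroups. Hence Hypotheses~\ref{H:main} hold.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:free}]
The group $G$ acts relatively geometrically with respect to its infinite factors. This is \cite{EN} in the first case and \cite{EKMNS} in the second, applied with each factor acting on a point.

In both constructions, the hyperplane stabilizers are commensurable with stabilizers of hypergraphs in a polygonal complex. A hypergraph is a locally finite, quasi-isometrically embedded tree on which its stabilizer acts properly. Parabolic subgroups have bounded orbits in the polygonal complex, so they meet these stabilizers in finite groups. Thus case (a) holds, and we apply Theorem~\ref{T:main}(3).
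\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:filling}]
Each $X_P$ is a single vertex, so it is fixed by $N_P$. By Theorem~\ref{T:filling}, a sufficiently long filling acts relatively geometrically, with finite edge stabilizers, with respect to the infinite groups $P/N_P$. Now apply Theorem~\ref{T:main}.
\end{proof}

\end{document}
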